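\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}

\numberwithin{equation}{section}

\title{Meromorphic solutions of $f^8+g^8+h^8=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hayman says that $f^n+g^n+h^n=1$ has no solution in nonconstant meromorphic functions when $n\ge9$. Solutions have been known only for $n\le6$. We show that Hayman's bound is sharp by constructing elliptic solutions for $n=8$. They realize the case of equality in the Wronskian argument behind the $abc$ theorem. A local form of the same argument shows that every solution with $n=8$ grows at least quadratically, so ours have the least possible order.
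\end{abstract}

\maketitle

\section{Introduction}

Given a positive integer $n$, consider the Fermat-type equation
\begin{equation}\label{eq:fermat}
f^n+g^n+h^n=1.
\end{equation}
By a \emph{solution} we always mean a triple of meromorphic functions on $\C$, none of them constant. The basic negative result is the following.

\begin{tha}
Equation \eqref{eq:fermat} has no solution if $n\ge9$.
\end{tha}

This is Hayman's theorem \cite{H}; the same threshold occurs in Green's work \cite{Gr} on holomorphic curves in Fermat varieties. For elliptic functions it is easy to see where the number $9$ comes from. Clear the denominators to get four theta functions $x_0,\dots,x_3$, each with $d$ zeros in a period parallelogram. The Wronskian of three of the powers $x_j^n$ has $3nd$ zeros there, and it is divisible by $(x_0x_1x_2x_3)^{n-2}$. Hence $4(n-2)d\le3nd$, that is, $n\le8$.

In the opposite direction, the following is known.

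\begin{thb}
Equation \eqref{eq:fermat} has solutions for every $n\le6$.
\end{thb}

The cases $n=5$ and $n=6$ are due to Gundersen \cite{G5,G6}; see \cite{GH} for the smaller exponents. Whether solutions exist for $n=7$ or $n=8$, and in particular whether Theorem A is sharp, is a question posed by Gundersen and Hayman \cite{GH} and again in \cite{GQ}. Ishizaki \cite{I} proved that for $n=8$ the Wronskian of $f^8,g^8,h^8$ would have to equal $(fgh)^6$ times a small function. Nonexistence for $n=8$ was later announced in the preprint \cite{NY}.

We prove here that solutions with $n=8$ do exist. Thus Theorem A is sharp, and the assertion just quoted from \cite{NY} cannot hold. The construction is stated and discussed in Section 2, and the proofs are in Section 3. In Section 4 we turn to arbitrary solutions with $n=8$ and find their least possible order of growth.

The method of Section 4 is taken from Dyakonov's paper \cite{D} on local $abc$ theorems. There the multiple zeros of the summands are divided out of the Wronskian, and the quotient is controlled on a bounded domain by boundary data. For $n=8$ our quotient is an entire function. If the solution is elliptic, the quotient is a nonzero constant, and this reduces \eqref{eq:fermat} to a problem about two functions sharing a set of eight values. That problem can be solved explicitly. For a general solution we estimate the quotient on disks, after division by an outer function.

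The divisibility of the Wronskian is classical, and the quotient is the one studied in \cite{I}. Curves on Fermat surfaces have also been obtained from identities for power sums by Aoki and Shioda \cite{AS}. We know of no earlier appearance of the curve used below.

We have not been able to decide the case $n=7$. It is now the only exponent for which the solvability of \eqref{eq:fermat} in meromorphic functions is unknown.

\section{Elliptic solutions: results and discussion}

From now on $n=8$ and $\eps=e^{i\pi/8}$. Every solution can be written as
\begin{equation}\label{eq:rep}
f=\eps\,\frac{x_1}{x_0},\qquad g=\frac{x_2}{x_0},\qquad h=\frac{x_3}{x_0},
\end{equation}
where $x_0,\dots,x_3$ are entire and do not all vanish at any point. We call $x=(x_0,\dots,x_3)$ a \emph{representation} of the solution. Since $\eps^8=-1$, equation \eqref{eq:fermat} becomes
\begin{equation}\label{eq:hom}
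x_0^8+x_1^8=x_2^8+x_3^8.
\end{equation}
Writing $W$ for the Wronskian, we put
\begin{equation}\label{eq:omega}
\om=\frac{W(f^8,g^8,h^8)}{(fgh)^6}.
\end{equation}
A solution is \emph{elliptic} if $f$, $g$ and $h$ have a common period lattice.

Here is the main result.

\begin{thm}\label{thm:main}
Let $\sn$, $\cn$, $\dn$ be the Jacobi elliptic functions with modulus
$$k=\frac{9-4\sqrt2}{7},$$
and let $\gamma>0$ be defined by $\gamma^8=8/(1+k)^4$. Then
$$f=\eps\,\frac{1-i\sqrt k\,\sn}{1+i\sqrt k\,\sn},\qquad
g=\gamma\,\frac{\dn+i\sqrt k\,\cn}{1+i\sqrt k\,\sn},\qquad
h=\gamma\,\frac{\dn-i\sqrt k\,\cn}{1+i\sqrt k\,\sn}$$
are nonconstant and satisfy $f^8+g^8+h^8=1$.
\end{thm}

The next theorem shows what an elliptic solution must look like, and its part (b) can be used to recover the one above. We say that two meromorphic functions $\ph$ and $\psi$ \emph{share the eighth roots of $-1$} if $\ph^8+1$ and $\psi^8+1$ have the same zeros with the same multiplicities.

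\begin{thm}\label{thm:share}
{\rm(a)} For every elliptic solution, $\om$ is a nonzero constant. In any representation, the $x_j$ have only simple zeros and no two of them have a common zero. The functions $\ph=x_1/x_0$ and $\psi=x_3/x_2$ share the eighth roots of $-1$.

\smallskip
{\rm(b)} Conversely, let $\ph$ and $\psi$ be nonconstant meromorphic functions on $\C$ that share the eighth roots of $-1$. If $\psi^8$ is neither $\ph^8$ nor $\ph^{-8}$, then there is a solution with $x_1/x_0=\ph$ and $x_3/x_2=\psi$.
\end{thm}

We now exhibit a pair as in (b).

\medskip
\noindent\textbf{Example.} Put $J(z)=z+1/z$ and $P(X)=X^4-4X^2+2$, so that
$$z^8+1=z^4P(J(z)).$$
Thus $J$ maps the eighth roots of $-1$ two-to-one onto the four roots of $P$. Any four points of the sphere can be interchanged in pairs by a M\"obius involution. For the roots of $P$, one such involution is $X\mapsto\sqrt2/X$, because
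$$P(\sqrt2/X)=2X^{-4}P(X).$$
Consider therefore the curve
\begin{equation}\label{eq:curve}
J(\ph)J(\psi)=\sqrt2,\qquad\text{that is,}\qquad(\ph^2+1)(\psi^2+1)=\sqrt2\,\ph\psi.
\end{equation}
As a quadratic in $\psi$, this equation has discriminant $-2(2\ph^4+3\ph^2+2)$, whose four roots are simple. So the curve has genus one, and it is parametrized by nonconstant elliptic functions $\ph$ and $\psi$. They satisfy
$$\psi^8+1=\frac{2\psi^4}{\ph^4J(\ph)^4}\,(\ph^8+1).$$
At a zero of $\ph^8+1$ or of $\psi^8+1$, the values of $J(\ph)$ and $J(\psi)$ are finite and nonzero, and hence so is the fraction on the right. Thus $\ph$ and $\psi$ share the eighth roots of $-1$. Finally, $\psi=\pm i$ at the zeros of $\ph$, so $\psi^8\ne\ph^{\pm8}$. Theorem \ref{thm:share}\,(b) now gives a solution.

\medskip
The functions of Theorem \ref{thm:main} arise in this way. The example does not carry over to $n=7$, since one of the seventh roots of $-1$ is a critical point of $J$.

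We close this section with three consequences.

First, the least number of nonconstant meromorphic functions whose eighth powers add up to $1$ is exactly three. Two do not suffice, by Picard's theorem.

Secondly, Cartan's second main theorem (see \cite{GH}) restricts the ramification of a linearly nondegenerate entire curve in $\mathbb P^2$. If the curve meets each of the lines $L_j$, in general position, only with multiplicity at least $m_j$, then $\sum_j(1-2/m_j)\le3$. The curve $(f^8:g^8:h^8)$ attains equality with four lines and $m_1=\dots=m_4=8$.

Thirdly, the Fermat surface \eqref{eq:hom} contains a smooth quartic curve of genus one, namely the curve \eqref{eq:quadrics} below. Hence, over a suitable number field, this surface has infinitely many points that lie on none of its lines.

\section{Elliptic solutions: proofs}

The curve $X^8+Y^8=1$ has genus $21$. By Picard's theorem, it follows that
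\begin{equation}\label{eq:picard}
\alpha u^8+\beta v^8=1\quad\Longrightarrow\quad u\text{ and }v\text{ are constant},
\end{equation}
whenever $u,v$ are meromorphic on $\C$ and $\alpha,\beta$ are nonzero constants.

Given holomorphic functions $x_0,\dots,x_3$ and an index $j$, let $Q_j(x)$ be the determinant whose three columns are
\begin{equation}\label{eq:col}
\left(x_i^2,\ \ x_ix_i',\ \ x_ix_i''+7(x_i')^2\right)^T,\qquad i\ne j,
\end{equation}
in increasing order of $i$.

\begin{lem}\label{lem:div}
Let $f,g,h$ be a solution. If \eqref{eq:rep} holds on some domain with holomorphic $x_0,\dots,x_3$, then on that domain
\begin{equation}\label{eq:div}
\om=\pm64\,\eps^2\,\frac{Q_j(x)}{x_j^6},\qquad j=0,1,2,3.
\end{equation}
The function $\om$ is entire and not identically zero.
\end{lem}

\noindent{\it Proof.} Multiplying three functions by $\rho$ multiplies their Wronskian by $\rho^3$. Hence
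$$\om=\eps^2\,\frac{W(x_1^8,x_2^8,x_3^8)}{(x_0x_1x_2x_3)^6}.$$
By \eqref{eq:hom}, the Wronskian in the numerator agrees up to sign with the Wronskian of any three of the $x_i^8$. Take the three with $i\ne j$. We can extract $x_i^6$ from each column and $8$ from each of the last two rows, and what remains is $Q_j(x)$. This proves \eqref{eq:div}. Now take a representation. At any given point some $x_j$ is nonzero, so $\om$ is entire.

If $\om\equiv0$, then $f^8,g^8,h^8$ are linearly dependent. After renaming the functions, we may assume that $h^8=af^8+bg^8$. Then $(1+a)f^8+(1+b)g^8=1$. If both coefficients are nonzero, this contradicts \eqref{eq:picard}. If exactly one is nonzero, then $f$ or $g$ is constant. They cannot both vanish. So $\om\not\equiv0$.\quad\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:share}.} (a) The function $\om$ is elliptic and entire, hence constant, and the constant is nonzero by Lemma \ref{lem:div}.

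Fix a point $t$ and choose $j$ with $x_j(t)\ne0$. By \eqref{eq:div}, $Q_j(x)$ does not vanish at $t$. If $x_i(t)=0$, then the corresponding column \eqref{eq:col} equals $(0,0,7x_i'(t)^2)^T$ at $t$. Therefore $x_i'(t)\ne0$, and there is at most one such $i$.

Let $S$ be the entire function given by either side of \eqref{eq:hom}. Since $x_0$ and $x_1$ have no common zero, $S$ does not vanish at any zero of $x_0$. So $\ph^8+1=S/x_0^8$ has the same zeros as $S$, with the same multiplicities. The same is true of $\psi^8+1=S/x_2^8$.

(b) Write $\ph=x_1/x_0$ and $\psi=y_3/y_2$, where each pair consists of entire functions without common zeros. By hypothesis, $x_0^8+x_1^8$ and $y_2^8+y_3^8$ have the same zeros with the same multiplicities. Their ratio is therefore $e^{8v}$ for some entire $v$. With $x_2=e^vy_2$ and $x_3=e^vy_3$, equation \eqref{eq:hom} holds.

It remains to see that the functions \eqref{eq:rep} are nonconstant. For $f=\eps\ph$ this is given. If $x_2=cx_0$ for a constant $c$, then $c\ne0$ and $\ph^8+1=c^8(\psi^8+1)$. By \eqref{eq:picard}, this forces $c^8=1$, so $\psi^8=\ph^8$. In the same way, $x_3=cx_0$ gives $\ph^8+1=c^8(\psi^{-8}+1)$, and then $\psi^8=\ph^{-8}$. Both cases were excluded.\quad\qed

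\medskip
To obtain explicit formulas, we lift the curve \eqref{eq:curve} to the surface \eqref{eq:hom}.

\begin{lem}\label{lem:quad}
Let $\kappa=2^{1/4}$. If
\begin{equation}\label{eq:quadrics}
y_0^2+y_1^2=\kappa\,y_2y_3\qquad\text{and}\qquad y_2^2+y_3^2=\kappa\,y_0y_1,
\end{equation}
then $y_0^8+y_1^8=y_2^8+y_3^8$.
\end{lem}

\noindent{\it Proof.} Put $p=y_0y_1$ and $q=y_2y_3$. The identity
$$a^8+b^8=(a^2+b^2)^4-4(a^2+b^2)^2(ab)^2+2(ab)^4$$
shows that $y_0^8+y_1^8$ and $y_2^8+y_3^8$ are both equal to $2p^4-4\sqrt2\,p^2q^2+2q^4$.\quad\qed

\medskip
Note that \eqref{eq:quadrics} implies $J(y_1/y_0)J(y_3/y_2)=\kappa^2=\sqrt2$, which is \eqref{eq:curve}.

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.} Set
\begin{align*}
y_0&=1+i\sqrt k\,\sn,&y_2&=\gamma\,(\dn+i\sqrt k\,\cn),\\
y_1&=1-i\sqrt k\,\sn,&y_3&=\gamma\,(\dn-i\sqrt k\,\cn).
\end{align*}
Let $s=\sn^2$, so that $\cn^2=1-s$ and $\dn^2=1-k^2s$. Then
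\begin{align*}
y_0^2+y_1^2&=2(1-ks),&y_2y_3&=\gamma^2(1+k)(1-ks),\\
y_2^2+y_3^2&=2\gamma^2(1-k)(1+ks),&y_0y_1&=1+ks.
\end{align*}
Thus \eqref{eq:quadrics} holds provided that
$$\kappa\gamma^2(1+k)=2\qquad\text{and}\qquad2\gamma^2(1-k)=\kappa.$$
The first equality is the definition of $\gamma$. Given the first, the second says that $(1-k)/(1+k)=\sqrt2/4$, and this is true for $k=(9-4\sqrt2)/7$. By Lemma \ref{lem:quad},
$$f^8+g^8+h^8=\frac{-y_1^8+y_2^8+y_3^8}{y_0^8}=1.$$

Let $K$ and $iK'$ be the usual quarter periods. The translations by $2K$ and $2iK'$ multiply $1,\sn,\cn,\dn$ by four different pairs of signs, so these functions are linearly independent. Hence so are $y_0,\dots,y_3$, and none of $f,g,h$ is constant.\quad\qed

\section{Arbitrary meromorphic solutions}

Composing an elliptic solution with a nonconstant entire function gives further solutions, which may grow arbitrarily fast. We now show that no solution grows more slowly than an elliptic one.

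Given a solution with representation $x$, put $u=\log\max_j|x_j|$. This function is continuous and subharmonic on $\C$. For $a\in\C$ and $r>0$, let
$$\tau(a,r)=\frac1{2\pi}\int_0^{2\pi}u(a+re^{i\theta})\,d\theta-u(a).$$
Then $T(R)=\tau(0,R)$ is the Cartan characteristic of the solution. It is related to the Nevanlinna characteristics by the standard inequalities
$$\max\{T(R,f),T(R,g),T(R,h)\}-O(1)\le T(R)\le T(R,f)+T(R,g)+T(R,h)+O(1).$$

\begin{thm}\label{thm:growth}
Every solution of $f^8+g^8+h^8=1$ satisfies
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}\frac{T(R)}{R^2}\ \ge\ \frac1{2500}\,\sup_{\C}|\om|^{2/3}\ >\ 0.
\end{equation}
If the lower limit is finite, then all the conclusions of Theorem \ref{thm:share}\,{\rm(a)} hold for this solution.
\end{thm}

In particular, $f$, $g$ and $h$ cannot all have order less than $2$. The functions of Theorem \ref{thm:main} are elliptic and have $T(R)=O(R^2)$, so the exponent $2$ in \eqref{eq:growth} is the best possible.

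The proof rests on a local estimate for the Wronskian quotient.

\begin{lem}\label{lem:local}
With $C=3456$, we have
$$|\om(a)|\le C\,r^{-3}e^{6\tau(a,r)}\qquad(a\in\C,\ r>0).$$
\end{lem}

\noindent{\it Proof.} Let $\mathcal O$ be the outer function on the disk $|t-a|<r$ whose boundary modulus is $e^u$. Then $\log|\mathcal O|$ is the Poisson integral of $u$, so $u\le\log|\mathcal O|$ in the disk and $\log|\mathcal O(a)|=u(a)+\tau(a,r)$. The functions $y_i=x_i/\mathcal O$ are therefore bounded by $1$ in the disk, and $|y_j(a)|=e^{-\tau(a,r)}$ for some $j$.

Cauchy's estimates give $|y_i'(a)|\le1/r$ and $|y_i''(a)|\le2/r^2$. So at the point $a$ the entries in the three rows of $Q_j(y)$ are bounded by $1$, $1/r$ and $9/r^2$, respectively. Hence $|Q_j(y)|\le54/r^3$ at $a$. It remains to apply \eqref{eq:div} to $y$ and to note that $64\cdot54=C$.\quad\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:growth}.} Let $\mu=\Delta u/2\pi$ be the Riesz measure of $u$, and let $\nu(R)=\mu\{|\zeta|\le R\}$. By Jensen's formula,
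$$\tau(a,r)=\int\log^+\frac r{|\zeta-a|}\,d\mu(\zeta)\qquad\text{and}\qquad T(R)=\int_0^R\nu(\rho)\,\frac{d\rho}\rho.$$
For fixed $\zeta$, the integral of $\log^+(r/|\zeta-a|)$ over all $a\in\C$, with respect to area, equals $\pi r^2/2$. By Fubini's theorem, the mean value of $\tau(a,r)$ over a disk $|a-b|<R$ is thus at most
$$\frac{r^2}{2R^2}\,\nu(R+r+|b|).$$

Choose $b$ with $\om(b)\ne0$, as we may by Lemma \ref{lem:div}. Take logarithms in Lemma \ref{lem:local} and average over $|a-b|<R$. Since $\log|\om|$ is subharmonic, we obtain
$$\log|\om(b)|\le\log\frac C{r^3}+\frac{3r^2}{R^2}\,\nu(R+r+|b|).$$
Now fix $r$ by the condition $r^3|\om(b)|=Ce^{3/2}$. The last inequality then reads
$$\nu(R+r+|b|)\ge\frac{R^2}{2r^2}\qquad\text{for all }R>0.$$
Integrating, we find that
$$\liminf_{R\to\infty}\frac{T(R)}{R^2}\ge\frac1{4r^2}=\frac{|\om(b)|^{2/3}}{4eC^{2/3}}.$$
As $4eC^{2/3}<2500$ and $b$ is any point where $\om$ does not vanish, \eqref{eq:growth} follows.

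If the lower limit is finite, then the entire function $\om$ is bounded, so it is a nonzero constant. This is the only consequence of periodicity that was used in proving Theorem \ref{thm:share}\,(a), and the rest of that proof applies unchanged.\quad\qed

\end{document}
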